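\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{A Small Gallery Needs Irrational Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The art gallery problem asks for the fewest points of a simple polygon from which all of it is visible. Abrahamsen, Adamaszek, and Miltzow found a monotone polygon with integer coordinates for which three guards suffice, but four are needed if the guards must be rational. We give a short proof of their theorem that can be checked by hand. Our polygon has $21$ vertices, whose coordinates are integers of absolute value at most $17$. Two rectangular pockets confine the heights of two guards to $[-\sqrt3,\sqrt3]$, and a single boundary point then pushes one of these heights to an end of the interval. Cutting off the left end of the polygon also gives the theorem of Meijer and Miltzow on two irrational guards.
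\end{abstract}

\section{Introduction}

Let $\poly$ be a simple polygon, regarded as a closed region. Two points of $\poly$ \emph{see} each other if the segment between them lies in $\poly$. A set of points, called \emph{guards}, is a \emph{guard set} if each point of $\poly$ sees one of them. A point is \emph{rational} if both its coordinates are rational, and \emph{irrational} otherwise. We call $\poly$ \emph{monotone} if all lines of some fixed direction meet it in connected sets. Edges in that direction are allowed, as in the polygon of~\cite{AAM17}.

Finding a smallest guard set is the \emph{art gallery problem}, which goes back to Klee; see~\cite{ORourke}. Fekete asked whether a polygon with integer vertices can fail to have a smallest guard set consisting of rational points. Abrahamsen, Adamaszek, and Miltzow~\cite{AAM17} showed that it can. Their polygon has $50$ vertices and $13$ pockets. Their proof forces three guards onto short segments and then solves four fractional linear inequalities in the positions of the guards.

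Meijer and Miltzow~\cite{MM} later found an example with two guards and $26$ vertices. Its coordinates include fractions such as $1016072/101007$, and the three inequalities that it imposes are solved by computer algebra. These are the only two explicit examples that we know of.

\medskip
\noindent\textbf{Our results.}
We give a simpler proof of the main theorem of~\cite{AAM17}.

\begin{theorem}\label{thm:three}
Some simple monotone polygon $\poly$ with integer vertices has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0cm]
\item Three irrational points form a guard set of $\poly$.
\item The minimum size of a guard set of $\poly$ consisting of rational points is $4$.
\end{enumerate}
\end{theorem}

The proof does not force guards onto segments, and it uses no outside results. Its algebraic part consists of adding two symmetric inequalities and checking that three lines are concurrent. A few more lines give the main theorem of~\cite{MM}, with a polygon on $18$ vertices whose coordinates are one-digit integers.

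\begin{theorem}\label{thm:two}
Some simple monotone polygon $\poly'$ with integer vertices has exactly one guard set of size at most $2$, namely $\{(-3,-\sqrt3),(3,\sqrt3)\}$. The minimum size of a guard set of $\poly'$ consisting of rational points is $3$.
\end{theorem}

Several ingredients come from the earlier constructions. From~\cite{AAM17} we take the use of triangular pockets to locate guards, and of an upper and a lower pocket whose far walls are shared by two guards. We also take from there the idea of fixing the guards first and then laying a wall along the rational line through the point where their lines of sight meet. Two guards sharing three walls is the scheme of~\cite{MM}. What we add is a choice of shape that makes the analysis short. Two of the pockets are rectangles and mirror images of each other, half-planes replace the guard segments, and the lower bound uses only one point of the third wall.

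\medskip
\noindent\textbf{Other related work.}
The art gallery problem is $\exists\R$-complete, and optimal guards may need algebraic coordinates of arbitrarily high degree~\cite{AAM22}. Stade~\cite{Stade} simplified the hardness proof, using gadgets that can be constructed by hand. In these papers a pocket with a shared wall is called a \emph{nook}. Both give general reductions, and neither aims at a monotone polygon with few guards. The paper~\cite{AAM17} also contains a rectilinear example and a family with $3n$ against $4n$ guards, which we do not revisit.

\medskip
\noindent\textbf{The Structure of the Paper.}
We define the polygon in Section~\ref{sec:polygon} and motivate its shape in Section~\ref{sec:intuition}. Section~\ref{sec:proof} has the complete proofs and does not depend on Section~\ref{sec:intuition}. Section~\ref{sec:future} raises two questions.

\section{The Polygon}\label{sec:polygon}

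\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.53,every node/.style={font=\small}]
\filldraw[fill=gray!12,thick]
(-17,-3)--(-1,-3)--(-1,-4)--(1,-4)--(1,-3)--(3,-3)--(5,4)--(6,5)--(9,9)--(3,4)--(3,3)--(1,3)--(1,4)--(-1,4)--(-1,3)--(-3,3)--(-3,4)--(-4,3)--(-16,3)--(-16,4)--(-17,3)--cycle;
\draw[dotted] (3,-3)--(3,3)--(5,4);
\draw[blue] (-0.577,4)--(-3,-1.732)--(0.577,-4);
\draw[blue] (-3,-1.732)--(6.672,5.896);
\draw[red] (-0.577,4)--(3,1.732)--(0.577,-4);
\draw[red] (3,1.732)--(6.672,5.896);
\fill (-16,1.732) circle (4pt) node[right] {$g_0^*$};
\fill[blue] (-3,-1.732) circle (4pt) node[left] {$g_1^*$};
\fill[red] (3,1.732) circle (4pt);
\node[red] at (1.9,1.4) {$g_2^*$};
\fill (6.672,5.896) circle (3pt) node[right] {$m$};
\node[above] at (-16,4) {$w_0$};
\node[above] at (-3,4) {$w_1$};
\node[above] at (2.8,4) {$w_2$};
\node[above left] at (3.1,2.9) {$a$};
\node[below right] at (4.9,4.1) {$b$};
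\node[below right] at (5.9,5.2) {$c$};
\node[right] at (9,9) {$d$};
\node[below right] at (3,-3) {$q$};
\node[above] at (0,4) {$e_t$};
\node[below] at (0,-4) {$e_b$};
\end{tikzpicture}
\caption{The polygon $\poly$, drawn to scale, with three guards and their critical lines of sight.}
\label{fig:polygon}
\end{figure}

Name the points
\begin{gather*}
w_0=(-16,4),\qquad w_1=(-3,4),\qquad w_2=(3,4),\\
a=(3,3),\qquad b=(5,4),\qquad c=(6,5),\qquad d=(9,9),\qquad q=(3,-3).
\end{gather*}
The polygon $\poly$, shown in Figure~\ref{fig:polygon}, is the union of six convex pieces:
\begin{itemize}[itemsep=0cm]
\item the \emph{hall} $[-17,3]\times[-3,3]$;
\item the \emph{bar} $[-1,1]\times[-4,4]$;
\item two triangular \emph{spikes}, with vertices $(-17,3),(-16,3),w_0$ and $(-4,3),(-3,3),w_1$;
\item the triangle $T=qba$ and the pentagon $Q=abcdw_2$, which together form the \emph{wing}.
\end{itemize}
Every vertical line meets $\poly$ in a connected set, and $\poly$ is a simple monotone polygon with $21$ integer vertices. We denote the top and bottom edges of the bar by $e_t$ and $e_b$. The intended guards are
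\[
g_0^*=(-16,\sqrt3),\qquad g_1^*=(-3,-\sqrt3),\qquad g_2^*=(3,\sqrt3).
\]

\section{Intuition}\label{sec:intuition}

\noindent\textbf{Keeping the Guards Apart.}
The corners $w_1$ and $w_2$ keep one guard in the half-plane $x\le-3$ and another in $x\ge3$. Moving away from the bar only makes its ends harder to see, so no constraint from the other side is needed. The corner $w_0$ occupies a third guard, too far away to help.

\medskip
\noindent\textbf{Producing a Square Root.}
Guards at $(-3,u)$ and $(3,v)$ must be low enough to see $e_t$ together, and high enough to see $e_b$ together. The admissible pairs $(u,v)$ form a lens bounded by the hyperbolas $(2-u)(2-v)=1$ and $(2+u)(2+v)=1$. Its tips are $(-\sqrt3,\sqrt3)$ and $(\sqrt3,-\sqrt3)$.

\medskip
\noindent\textbf{Selecting a Tip.}
Now take a point $m$ far up on the right, which the left guard must see by looking under $a$, or the right guard by looking over $b$. This favors small $u$ and large $v$, so the first tip is the best position for both guards at once. We put $m$ where the lines $g_1^*a$ and $g_2^*b$ cross, so that even this best position only just suffices. The point $m$ is irrational, but its coordinates lie in $\Q(\sqrt3)$. The line through $m$ and its conjugate is therefore rational, and we use it for the wall $cd$.

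\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:two}}\label{sec:proof}

\noindent\textbf{Locating the guards.}
The corners $w_0,w_1,w_2$ are convex, and a convex corner is visible only from the cone spanned by its two edges. Hence a point $(x,y)\in\poly$ that sees $w_0$, $w_1$, or $w_2$ satisfies, respectively,
\begin{equation}\label{eq:ranges}
x\le-16,\qquad -10\le x\le-3,\qquad\text{or}\qquad x\ge3.
\end{equation}
These ranges are disjoint. So every guard set has at least three points, and a guard set of size three has one point in each range. For Lemmas~\ref{lem:bar} and~\ref{lem:wing}, fix a guard set of size three and call its points $g_0$, $g_1=(x_1,u)$, and $g_2=(x_2,v)$, from left to right.

\medskip
\noindent\textbf{The two ends of the bar.}
We will use that all points of $\poly$ with $1<|x|<3$ have $|y|\le3$.

\begin{lemma}\label{lem:bar}
We have $|u|\le\sqrt3$ and $|v|\le\sqrt3$.
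\end{lemma}

\begin{proof}
Suppose that a point $(x,y)$ with $x\le-3$ sees $(z,4)\in e_t$. The segment between them meets the vertical line through $(-1,3)$ at height at most $3$. This height is $4-(1+z)(4-y)/(z-x)$, so
\begin{equation}\label{eq:shadow}
(1+z)(3-y)\ge|x|-1.
\end{equation}
By reflection, the same holds with $-z$ in place of $z$ when $x\ge3$, and with $-y$ in place of $y$ for the edge $e_b$. For $g_0$, the left side is at most $2\cdot7$ and the right side is at least $15$. Thus $g_0$ sees no point of $e_t$ or $e_b$.

By~\eqref{eq:shadow}, $g_2$ does not see the right endpoint of $e_t$. So $g_1$ does, which gives $u<3$. In the same way $v<3$. Again by~\eqref{eq:shadow}, $g_1$ sees no point of $e_t$ at distance less than $(|x_1|-1)/(3-u)$ from the left endpoint, and $g_2$ sees none at distance less than $(|x_2|-1)/(3-v)$ from the right endpoint. Since $e_t$ has length $2$ and is guarded,
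\begin{equation}\label{eq:top}
\frac{2}{3-u}+\frac{2}{3-v}\le\frac{|x_1|-1}{3-u}+\frac{|x_2|-1}{3-v}\le2.
\end{equation}
It follows that $u,v<2$ and, after clearing denominators, that $(2-u)(2-v)\ge1$. The edge $e_b$ likewise gives $u,v>-2$ and $(2+u)(2+v)\ge1$. Therefore
\begin{equation}\label{eq:sum}
\frac{4}{4-u^2}=\frac1{2-u}+\frac1{2+u}\le(2-v)+(2+v)=4,
\end{equation}
so $u^2\le3$. Exchanging $u$ and $v$ gives $v^2\le3$.
\end{proof}

\medskip
\noindent\textbf{One point in the wing.}
In terms of $t=x-3$, the lines $cd$, $g_1^*a$, and $g_2^*b$ have the equations
\[
y=1+\frac43\,t,\qquad y=3+\frac{3+\sqrt3}{6}\,t,\qquad y=\sqrt3+\frac{4-\sqrt3}{2}\,t.
\]
The first line meets the second at $t=12/(5-\sqrt3)$ and the third at $t=6(\sqrt3-1)/(3\sqrt3-4)$. These values agree, because $(\sqrt3-1)(5-\sqrt3)=6\sqrt3-8$. So the three lines pass through a common point $m$. Its value of $t$ lies between $3$ and $4$, so $m$ is on the edge $cd$.

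\begin{lemma}\label{lem:wing}
We have $u\le-\sqrt3$ or $v\ge\sqrt3$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a guard that sees $m$.

Suppose first that $x\le-3$. The segment from the guard to $m$ passes through or below $a$. So the guard lies on or below the line $am$, which contains $g_1^*$ and has slope greater than $1/2$. Hence $y\le-\sqrt3+(x+3)/2$. For $g_0$ this would give $y<-3$, which is impossible. Thus the guard is $g_1$, and $u\le-\sqrt3$.

Otherwise the guard is $g_2$. All points of $\poly$ with first coordinate at least $5$ have height at least $4$, so we may assume $3\le x<5$. Then the segment from $g_2$ to $m$ passes through or above $b$. So $g_2$ lies on or above the line $bm$, which contains $g_2^*$ and has positive slope. Hence $v\ge\sqrt3$.
\end{proof}

\medskip
\noindent\textbf{Guarding the polygon.}
It remains to check that the intended guards miss nothing.

\begin{lemma}\label{lem:cover}
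The point $g_0^*$ sees the hall and the spike at $w_0$. The points $g_1^*$ and $g_2^*$ together see the hall and all other pieces of $\poly$.
\end{lemma}

\begin{proof}
The hall is convex and contains all three points. Each spike, together with the part of the hall directly below it, is a convex set containing $g_0^*$ or $g_1^*$, respectively.

Consider the top pocket $[-1,1]\times[3,4]$ of the bar. The guard $g_1^*$ sees the part of it on or to the right of the ray from $g_1^*$ through $(-1,3)$. The guard $g_2^*$ sees the part on or to the left of the ray from $g_2^*$ through $(1,3)$. The two rays reach $e_t$ at the same point, since
\[
-1+\frac{2}{3+\sqrt3}=-\frac{\sqrt3}{3}=1-\frac{2}{3-\sqrt3}.
\]
So the two parts cover the pocket. A half-turn about the origin exchanges $g_1^*$ and $g_2^*$ and gives the same conclusion for the bottom pocket.

The segment $g_2^*m$ passes through $b$. It cuts the wing into the triangle $qbg_2^*$, the convex quadrilateral $g_2^*mdw_2$, and the triangle $bcm$. The first two have $g_2^*$ as a vertex. The third lies in the quadrilateral $g_1^*bcm$, which is convex because its sides $g_1^*b$, $bc$, $cm$ have increasing slopes $(4+\sqrt3)/8<1<4/3$. This quadrilateral is the union of $abcm\subset Q$ and the triangle $g_1^*ba$. As $g_1^*b$ crosses the segment $qa$, at height $3-\sqrt3/4$, that triangle lies in the union of the hall and $T$. So the quadrilateral lies in $\poly$, and $g_1^*$ sees all of it.
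\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemma~\ref{lem:cover} gives (i). For (ii), recall from~\eqref{eq:ranges} that no guard set has fewer than three points. By Lemmas~\ref{lem:bar} and~\ref{lem:wing}, a guard set of size three has $u=-\sqrt3$ or $v=\sqrt3$, so it contains an irrational point. Finally, each of the six convex pieces of $\poly$ contains one of the rational points $(-16,3)$, $(-3,3)$, $(0,0)$, $(3,3)$. These four points therefore form a guard set.
\end{proof}

If one wants \emph{both} coordinates of all three guards to be irrational, it suffices to apply the shear $(x,y)\mapsto(x+y,y)$. This map and its inverse preserve visibility, monotonicity, integer points, and rational points.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\poly'=\poly\cap\{x\ge-4\}$. It is guarded by $\{g_1^*,g_2^*\}$, by Lemma~\ref{lem:cover}, and also by $\{(-3,3),(0,0),(3,3)\}$.

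Let $G$ be any guard set of $\poly'$ with at most two points. Then $G\cup\{g_0^*\}$ guards $\poly$, so $G=\{g_1,g_2\}$ as above, with $u=-\sqrt3$ or $v=\sqrt3$. Hence~\eqref{eq:sum}, or its version with $u$ and $v$ exchanged, is an equality. This forces $(2-u)(2-v)=1$, and in both cases we get $(u,v)=(-\sqrt3,\sqrt3)$. Now the two ends of~\eqref{eq:top} are equal, so $|x_1|=|x_2|=3$. Thus $G=\{g_1^*,g_2^*\}$.
\end{proof}

\section{Future Work}\label{sec:future}

We chose the polygon for ease of verification and did not minimize its number of vertices. What is the smallest number of vertices of an integer polygon that has no rational optimal guard set? Theorem~\ref{thm:two} was proved with $18$.

The hall and the bar are already rectilinear. Can the spikes and the wing be replaced so as to give a rectilinear example with a proof as short as this one?

\end{document}
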